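\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}

\title{Green's function for elliptic systems:\\
a short proof of the bounds in terms of the minimal radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Bella and Giunti on the Green's
function of a uniformly elliptic equation or system in $\R^d$, $d\ge3$, on its
gradients, and on its mixed second derivatives. By the Gram--Schmidt process we
write the Green's function, away from the diagonal, as an absolutely convergent
series of products of solutions. All four estimates then follow at once from
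the triangle inequality. The convergence comes from one application of
Caccioppoli's inequality, with no iteration. We also correct a transposition of
the radii in one of the original estimates, which is false as printed for
non-symmetric coefficients.
\end{abstract}

\section{Introduction}

This note concerns the large-scale decay of the Green's function $G$ of an
operator $-\nabla\cdot A\nabla$ with bounded measurable coefficients.
Ellipticity alone does not force the derivatives of $G$ to decay as they do for
the Laplacian, but homogenization does. For periodic coefficients this was shown
by Avellaneda and Lin~\cite{AL}, who combined a Lipschitz estimate with duality.
For random coefficients, a large-scale Lipschitz estimate was obtained by
Armstrong and Smart~\cite{AS}. Gloria, Neukamm, and Otto~\cite{GNO} expressed it
as a mean value property for the energy, valid above a \emph{minimal radius}
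$r_*$.

Annealed bounds on the derivatives of $G$ were proved for scalar equations
in~\cite{DD,MO,GM}, and for systems by Conlon, Giunti, and Otto~\cite{CGO}.
Bella and Giunti~\cite[Theorem~1]{BG} found a deterministic statement: the mean
value property at two points implies optimal bounds on $G$, $\nabla_xG$,
$\nabla_yG$, and $\nabla_x\nabla_yG$ near these points. This is the theorem we
reprove.

Energy estimates and duality control the \emph{operator} norm of the solution
operator between two distant balls. The theorem asks for the $L^2$ norm of its
kernel, that is, for a \emph{Hilbert--Schmidt} norm. We know of three ways to
bridge this gap.
\begin{itemize}
\item In~\cite{BG}, the function $\nabla_yG(\cdot,y)$ is expanded in Neumann
eigenfunctions, and the resulting inequality is iterated over infinitely many
balls. A truncation argument justifies the limit. The remaining estimates are
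derived by further duality arguments.
\item Bella, Giunti, and Otto~\cite[Lemma~4]{BGO} prove a compactness lemma for
ensembles of solutions, variants of which underlie~\cite{CGO}. As we recall it,
its proof goes through an interior estimate in a negative Sobolev norm, obtained
from Caccioppoli's inequality with powers of a cut-off function, interpolation,
and Fourier series.
\item Bebendorf and Hackbusch~\cite{BH} approximate $G$ by finite sums of
products, alternating Caccioppoli's and Poincar\'e's inequalities along a chain
of nested domains. See~\cite{Boerm,Ma} for extensions, and~\cite{HMP} for recent
work on the underlying approximation of solutions.
\end{itemize}

We take the idea of separating variables from~\cite{BH}, the use of powers of a
cut-off function from~\cite{BGO}, and the use of the adjoint equation
from~\cite{AL,BG}. Our contribution is a way of combining them that needs neither
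a chain of domains nor an estimate in a negative norm. We construct an expansion
\begin{equation}\label{expansion}
 G(x,y)=\sum_{k\ge1}u_k(x)\,v_k(y),
\end{equation}
in which the $u_k$ solve the equation, the $v_k$ solve its adjoint, and the
$k$-th term is of size $k^{-2}$. This rate is far weaker than those
of~\cite{BH,Ma}, but it takes one line of inequalities and it is summable. We can
therefore treat each term separately, and the mean value property is only ever
applied to a single function of a single variable. No a priori bound on $G$ or
its derivatives is needed.

In Section~\ref{sec:main} we state the theorem and compare it with the
formulation in~\cite{BG}. Section~\ref{sec:proof} contains its complete proof.
Section~\ref{sec:example}, which that proof does not use, shows that our
correction to one of the estimates is necessary.

\medskip

{\bf Notation.} We write $B_r=B_r(0)$. The norm of $L^2(U)$ is $\|\cdot\|_U$, and
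$\|\cdot\|$ is the norm of $L^2(\R^d)$. The symbol $\lesssim$ hides a constant
depending only on $d$, on $\lambda$, and on the constant $C_0$ in~\eqref{mvp}
below. A function $u$ is \emph{$A$-harmonic} in a ball $B$ if $u\in H^1(B)$ and
$\int\nabla\varphi\cdot A\nabla u=0$ for all $\varphi\in H^1_0(B)$.

\section{The main result}\label{sec:main}

Let $d\ge3$ and $\lambda\in(0,1)$, and let $A\in L^\infty(\R^d;\R^{d\times d})$
satisfy
\begin{equation}\label{ell}
 \int\nabla\varphi\cdot A\nabla\varphi\ge\lambda\int|\nabla\varphi|^2
 \quad\text{for all }\varphi\in C_c^\infty(\R^d),
 \qquad |A(x)\xi|\le|\xi|\quad\text{for a.e.\ $x$ and all }\xi.
\end{equation}
The transpose $A^t$ then satisfies~\eqref{ell} too. Let
$\dot H^1\subset L^{2d/(d-2)}(\R^d)$ be the completion of $C_c^\infty(\R^d)$ under
$\|\nabla\cdot\|$. For $f\in L^2$ with compact support, the Lax--Milgram lemma
gives a unique $Sf\in\dot H^1$ with $-\nabla\cdot A\nabla Sf=f$. We write $S'$
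for the same operator with $A^t$ in place of $A$.

As in~\cite{BG}, the Green's function is the solution of
$-\nabla_x\cdot A\nabla_xG(\cdot,y)=\delta(\cdot-y)$ that represents the finite
energy solutions. In other words, it is the kernel of $S$:
\begin{equation}\label{kernel}
 \iint g(x)\,G(x,y)\,f(y)\ud x\ud y=\int g\,Sf
 \qquad\text{for all }f,g\in C_c^\infty(\R^d).
\end{equation}
We use nothing else about $G$. One may even read~\eqref{kernel} as the definition
of a distribution, since the proof shows that it is a function on the relevant
region.

\begin{theorem}\label{thm}
Let $d\ge3$, let $A$ satisfy~\eqref{ell}, and let $|x_0-y_0|\ge10$. Suppose that
the radius $r_*(x_0)\ge1$ has the following property: whenever
$R\ge r\ge r_*(x_0)$ and $u$ is $A$-harmonic in $B_R(x_0)$,
\begin{equation}\label{mvp}
 \fint_{B_r(x_0)}|\nabla u|^2\le C_0\fint_{B_R(x_0)}|\nabla u|^2 .
\end{equation}
Suppose that $r_*'(y_0)\ge1$ has the same property for $A^t$ at $y_0$. Then for
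all $i,j\in\{0,1\}$,
\begin{equation}\label{main}
 \int_{B_1(x_0)}\int_{B_1(y_0)}|\nabla_x^i\nabla_y^jG(x,y)|^2\ud y\ud x
 \le C(d,\lambda,C_0)\,|x_0-y_0|^{4-2i-2j}
 \left(\frac{r_*(x_0)\,r_*'(y_0)}{|x_0-y_0|^2}\right)^{d}.
\end{equation}
The same holds for systems of $N$ equations, with a constant depending also on
$N$.
\end{theorem}

\begin{remark}
In~\cite{BG} one has $C_0=C(d,\lambda)$, and $r_*\ge1$ is part of the definition
of the minimal radius. The cases $(i,j)=(1,1)$ and $(0,1)$ are the first two
estimates of~\cite[Theorem~1]{BG}. The case $(0,0)$ sharpens the fourth, which
has $r_*(x_0)r_*'(y_0)+r_*'(x_0)r_*(y_0)$ in the numerator.
\end{remark}

The case $(1,0)$ is the third estimate, which is printed in~\cite{BG} with the
primes interchanged:
\begin{equation}\label{printed}
 \int_{B_1(x_0)}\int_{B_1(y_0)}|\nabla_xG|^2\ud y\ud x
 \le C\,|x_0-y_0|^{2}\left(\frac{r_*'(x_0)\,r_*(y_0)}{|x_0-y_0|^2}\right)^{d}.
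\end{equation}
The two versions agree if $A$ is symmetric, or if the radii are chosen to serve
for both $A$ and $A^t$. In general \eqref{main} is the intended one. Indeed, the
argument in~\cite{BG} applies the second estimate to $A^t$ with $x_0$ and $y_0$
exchanged, and this produces $r_*(x_0)r_*'(y_0)$. The printed version cannot be
proved:

\begin{proposition}\label{prop}
Let $d\ge3$ and $\lambda=\frac14$. There is $C_0=C_0(d)$ for which no constant $C$
makes~\eqref{printed} true for all scalar equations satisfying~\eqref{ell} and
all radii with the property~\eqref{mvp}.
\end{proposition}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We begin with three lemmas, each about a single $A$-harmonic function. The first
is classical. The second gives the convergence of~\eqref{expansion}, and the
third passes from the large scale to the unit scale. We translate so that
$x_0=0$, and we set $R:=|y_0|/4\ge2$.

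\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
If $u$ is $A$-harmonic in a ball $B$, and $\zeta$ is a Lipschitz function
vanishing outside $B$, then $\|\nabla(\zeta u)\|\le\frac3\lambda\|u\nabla\zeta\|$.
\end{lemma}

\begin{proof}
Put $V:=\nabla(\zeta u)$ and $W:=u\nabla\zeta$. Testing with $\zeta^2u$ gives
$\int(V+W)\cdot A(V-W)=0$. By~\eqref{ell},
$\lambda\|V\|^2\le2\|V\|\|W\|+\|W\|^2$. So either $\|V\|\le\|W\|$ or
$\lambda\|V\|\le3\|W\|$.
\end{proof}

Let $\varphi_1,\varphi_2,\dots$ be the Dirichlet eigenfunctions of the Laplacian
on the cube $Q:=(-2R,2R)^d$, listed by increasing eigenvalue. They are products
of sines and form an orthogonal basis of $L^2(Q)$. Their eigenvalues are
$(\pi|n|/4R)^2$ with $n\in\{1,2,\dots\}^d$. At most $t^d$ of these $n$ satisfy
$|n|\le t$, so the $k$-th has $|n|\ge k^{1/d}$. Parseval's identity therefore
gives
\begin{equation}\label{poincare}
 \|w\|_Q\le2R\,k^{-1/d}\,\|\nabla w\|_Q
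 \qquad\text{for all $w\in H^1_0(Q)$ orthogonal to }
 \varphi_1,\dots,\varphi_{k-1}.
\end{equation}
We fix
\[
 \eta(x):=\Bigl(1-\frac{|x|}{2R}\Bigr)_+,\qquad m:=2d .
\]

\begin{lemma}\label{lem:decay}
If $u$ is $A$-harmonic in $B_{2R}$ and $\eta^mu$ is orthogonal to
$\varphi_1,\dots,\varphi_{k-1}$, then
\[
 \|u\|_{B_R}\lesssim k^{-2}\,\|u\|_{B_{2R}} .
\]
\end{lemma}

\begin{proof}
By~\eqref{poincare}, Lemma~\ref{lem:cacc} with $\zeta=\eta^m$, and H\"older's
inequality,
\[
 k^{1/d}\,\|\eta^mu\|
 \le2R\,\|\nabla(\eta^mu)\|
 \le\frac{3m}{\lambda}\,\|\eta^{m-1}u\|
 \le\frac{3m}{\lambda}\,\|\eta^mu\|^{1-1/m}\,\|u\|_{B_{2R}}^{1/m}.
\]
Hence $\|\eta^mu\|\le(3m/\lambda)^m\,k^{-m/d}\,\|u\|_{B_{2R}}$. Finally, $m/d=2$
and $\eta\ge\frac12$ on $B_R$.
\end{proof}

The next statement is essentially~\cite[Lemma~2]{BG}. We prove it by integrating
along rays instead of summing over dyadic scales.

\begin{lemma}\label{lem:mvp}
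If $u$ is $A$-harmonic in $B_R$ and $r_*:=r_*(0)$, then
\[
 \|u\|_{B_1}+R\,\|\nabla u\|_{B_1}\lesssim(r_*/R)^{d/2}\,\|u\|_{B_R}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cacc} gives $R\|\nabla u\|_{B_{R/2}}\lesssim\|u\|_{B_R}$, which
settles the case $r_*\ge R/2$. Let $r_*<R/2$, and write
$[w]_t:=(\fint_{B_t}|w|^2)^{1/2}$. By~\eqref{mvp},
\[
 R\,[\nabla u]_t\lesssim R\,[\nabla u]_{R/2}\lesssim[u]_R
 \qquad\text{for }r_*\le t\le R/2 .
\]
Now take the mean square over $z\in B_1$ in the identity
$u(r_*z)=u(Rz/2)-\int_{r_*}^{R/2}z\cdot\nabla u(tz)\ud t$, which holds for a.e.\
$z$. Minkowski's inequality yields
\[
 [u]_{r_*}\le[u]_{R/2}+\int_{r_*}^{R/2}[\nabla u]_t\ud t\lesssim[u]_R .
\]
Thus $[u]_{r_*}+R[\nabla u]_{r_*}\lesssim[u]_R$, and the claim follows because
$B_1\subset B_{r_*}$.
\end{proof}

\subsection{Proof of~\eqref{main}}

The ball $B':=B_R(y_0)$ is disjoint from $B_{2R}$. We extend functions in
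$L^2(B')$ by zero.

\medskip\noindent{\bf Step 1.} The energy estimate.

By H\"older's and Sobolev's inequalities, $\|w\|_B\lesssim R\|\nabla w\|$ for
every $w\in\dot H^1$ and every ball $B$ of radius at most $2R$. For $f\in L^2(B')$
this gives $\lambda\|\nabla Sf\|^2\le\int f\,Sf\lesssim R\|f\|\|\nabla Sf\|$, and
so
\begin{equation}\label{energy}
 \|Sf\|_{B_{2R}}\lesssim R\,\|\nabla Sf\|\lesssim R^2\,\|f\| .
\end{equation}

\medskip\noindent{\bf Step 2.} The expansion~\eqref{expansion}.

Let $w_l$ be the restriction of $S'(\eta^m\varphi_l)$ to $B'$. It is
$A^t$-harmonic in $B'$, since $\eta$ vanishes there. Testing the equations for
$Sf$ and $S'(\eta^m\varphi_l)$ with each other, we get
\begin{equation}\label{duality}
 \int(\eta^m Sf)\,\varphi_l=\int_{B'}f\,w_l\qquad\text{for all }f\in L^2(B').
\end{equation}
Apply the Gram--Schmidt process in $L^2(B')$ to $w_1,w_2,\dots$, and call the
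result $v_1,v_2,\dots$. We set $v_k:=0$ if $w_k$ is a linear combination of its
predecessors. Then $v_k$ is $A^t$-harmonic in $B'$, satisfies $\|v_k\|\le1$, and
is orthogonal to $w_1,\dots,w_{k-1}$.

The function $u_k:=Sv_k$ is $A$-harmonic in $B_{2R}$. By~\eqref{duality},
$\eta^mu_k$ is orthogonal to $\varphi_1,\dots,\varphi_{k-1}$. So
Lemma~\ref{lem:decay} and~\eqref{energy} give
\begin{equation}\label{terms}
 \|u_k\|_{B_R}\,\|v_k\|_{B'}\lesssim R^2\,k^{-2}.
\end{equation}
In particular, $\sum_ku_k(x)v_k(y)$ converges in $L^2(B_R\times B')$.

To identify the sum, write $f\in L^2(B')$ as $f=f_0+\sum_k(\int fv_k)\,v_k$, where
$f_0$ is orthogonal to every $w_l$. By~\eqref{duality}, $\eta^mSf_0$ is orthogonal
to every $\varphi_l$, so $Sf_0=0$ in $B_{2R}$. The continuity
estimate~\eqref{energy} then shows that $Sf=\sum_k(\int fv_k)\,u_k$ in
$L^2(B_{2R})$. In view of~\eqref{kernel}, this is~\eqref{expansion} on
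$B_R\times B'$.

\medskip\noindent{\bf Step 3.} Conclusion.

Apply Lemma~\ref{lem:mvp} to $u_k$ at $0$, and its version for $A^t$ to $v_k$ at
$y_0$. Together with~\eqref{terms} this gives, for $i,j\in\{0,1\}$,
\[
 \sum_{k\ge1}\|\nabla^iu_k\|_{B_1}\,\|\nabla^jv_k\|_{B_1(y_0)}
 \lesssim R^{2-i-j}\left(\frac{r_*(0)\,r_*'(y_0)}{R^2}\right)^{d/2}
 \sum_{k\ge1}k^{-2}.
\]
Hence~\eqref{expansion} may be differentiated term by term in
$L^2(B_1\times B_1(y_0))$, and the left-hand side bounds
$\|\nabla_x^i\nabla_y^jG\|_{B_1\times B_1(y_0)}$. Squaring gives~\eqref{main}.

For systems, let the $\varphi_k$ run through the products of sines multiplied by
the coordinate vectors of $\R^N$, and read $u_k(x)v_k(y)$ as a tensor product.
The only change is that $k/N$ replaces $k$ in the factor $k^{-1/d}$
of~\eqref{poincare}. \qed

\section{Proof of Proposition~\ref{prop}}\label{sec:example}

We construct a field $A$ that has a solution with unbounded gradient at the
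origin, although $A^t$ satisfies~\eqref{mvp} there on all scales. In Steps 1
and~2, all constants depend only on $d$.

\medskip\noindent{\bf Step 1.} The coefficient field.

Let $x':=(x_1,x_2)$, and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Set
\[
 \phi:=\varepsilon\chi\,x_1\log|x'|,\quad
 \psi:=\varepsilon\chi\,x_2\log|x'|,\quad
 E:=(\partial_2\psi,-\partial_1\psi,0,\dots,0),\quad
 c:=\frac{E-\nabla\phi}{1+\partial_d\phi}.
\]
The only unbounded term in each of $E$ and $\nabla\phi$ is
$\varepsilon\chi\log|x'|\,e_1$, and it cancels in their difference. We can
therefore fix $\varepsilon=\varepsilon(d)>0$ so that $|c|\le\frac12$. The field $c$
vanishes outside $B_2$, and
\[
 c=\varepsilon\,|x'|^{-2}\,(x_2^2-x_1^2,\,-2x_1x_2,\,0,\dots,0)\qquad\text{in }B_1 .
\]
Define $A\xi:=\frac12(\xi+\xi_d\,c)$, which satisfies~\eqref{ell} with
$\lambda=\frac14$. For $u:=x_d+\phi$, the flux $2A\nabla u=e_d+E$ is divergence
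free. So $u$ is $A$-harmonic in every ball, while
\begin{equation}\label{blowup}
 \fint_{B_\rho}|\nabla u|^2\to\infty\qquad\text{as }\rho\to0 .
\end{equation}

\medskip\noindent{\bf Step 2.} The mean value property.

We claim that~\eqref{mvp} holds for all $0<r\le R$, both for $A^t$ at $z=0$ and
for $A$ at every $z$ with $3\le|z|\le6$. By passing through the radius $1$, it
suffices to treat the cases $R\le1$ and $r\ge1$. Let $w$ be a solution in
$B_R(z)$.

Let $R\le1$. If $|z|\ge3$, then $w$ is harmonic and the claim is classical. If
$z=0$, we may assume $R=1$ because $c$ is homogeneous of degree zero in $B_1$.
There $c$ does not depend on $x_d$. By difference quotients and
Lemma~\ref{lem:cacc}, each $\partial_d^nw$ is therefore $A^t$-harmonic in
$B_{3/4}$, with $\|\nabla\partial_d^nw\|_{B_{3/4}}\le C_n\|\nabla w\|_{B_1}$. Its
equation reads
\[
 \Delta\partial_d^nw=-c\cdot\nabla\partial_d^{n+1}w .
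\]
We use the interior Calder\'on--Zygmund estimate~\cite[Chapter~9]{GT}: for
$1<p<\infty$, the $L^p$ norms of $\Delta v$ and $\nabla v$ on a ball control that
of $\nabla^2v$ on any smaller concentric ball. Thus $L^p$ bounds on all the
$\nabla\partial_d^nw$ imply $W^{1,p}$ bounds on all of them on a smaller ball.
Alternating this finitely many times with Sobolev's embedding, we reach
$\sup_{B_{1/2}}|\nabla w|\le C\|\nabla w\|_{B_1}$, which gives the claim.

Let $r\ge1$. We may assume $R\ge16r$, since otherwise the claim is trivial. Then
$B_2\subset B_{R/2}(z)$. Let $h$ be the harmonic function in $B_R(z)$ with the
boundary values of $w$, and let $M^2:=\fint_{B_R(z)}|\nabla w|^2$. We have
$|\nabla h|\le CM$ on $B_{R/2}(z)$. The coefficients equal $\frac12\mathrm{Id}$
outside $B_2$, so the energy estimate gives
$\|\nabla(w-h)\|_{B_R(z)}\le C\|\nabla h\|_{B_2}\le CM$. Hence
$\fint_{B_r(z)}|\nabla w|^2\le CM^2$.

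\medskip\noindent{\bf Step 3.} The contradiction.

Let $\rho\le\frac14$ and $3\le|z|\le6$. By Step~2, for the field $A(\rho\,\cdot)$
we may take $r_*'(0)=r_*(z/\rho)=1$. Its Green's function is
$\rho^{d-2}G(\rho x,\rho y)$. If~\eqref{printed} were true, it would give
\[
 \fint_{B_\rho}\fint_{B_\rho(z)}|\nabla_xG|^2\ud y\ud x\le C
\]
uniformly in $\rho$ and $z$. Integrating over $z$, we would obtain
$\fint_{B_\rho}\int_U|\nabla_xG|^2\ud y\ud x\le C$, where $U:=\{4<|y|<5\}$.

Choose $\zeta\in C_c^\infty(B_5)$ equal to $1$ near $\overline{B_4}$. Then
$\zeta u=Sf$ with $f:=-\frac12\Delta(\zeta x_d)\in C_c^\infty(U)$. So
$\nabla u=\int_U\nabla_xG(\cdot,y)f(y)\ud y$ in $B_\rho$, and the Cauchy--Schwarz
inequality gives $\fint_{B_\rho}|\nabla u|^2\le C\|f\|^2$. This
contradicts~\eqref{blowup}. \qed

\end{document}
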